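# Counting Witnesses: A Short Proof of the Blocking Set Bound for Elimination Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A blocking set of a graph is a vertex set that lies in no minimum vertex cover. Hols, Kratsch, and Pieterse determined the largest size of a minimal blocking set in graphs of elimination distance at most $d$ to a hereditary class, and used it to obtain polynomial kernels for Vertex Cover. We give a short proof of their formula, based on a Helly-type property of maximum independent sets and a pigeonhole argument.

The same argument yields their bound for non-hereditary classes. For the class $\mathcal C_{\mathrm{LP}}$ of graphs whose integral and fractional vertex cover numbers agree, we improve that bound from $(d+1)2^d+1$ to $(d+2)2^{d-1}+1$. We also include short derivations of the kernels.

## 1 Introduction

Vertex Cover asks whether the edges of a graph $G$ can be covered by at most $k$ vertices. Starting with Jansen and Bodlaender [9], much work has sought polynomial kernels for this problem when the parameter is the size of a *modulator*, that is, a set $X$ such that $G-X$ lies in a fixed class $\mathcal C$.

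These kernels depend on *blocking sets*, which are the vertex sets that meet every maximum independent set. The relevant quantity is $\beta_{\mathcal C}$, the largest size of an inclusion-minimal blocking set in a graph of $\mathcal C$. As in [8], a class is *robust* if it is closed under disjoint union and under deleting components.

### 1.1 Minimal blocking set size relative to elimination distances

Elimination distance, due to Bulian and Dawar [5], counts the rounds needed to reach $\mathcal C$ when each round may delete one vertex from every component. Let $\beta_{\mathcal C}(d)$ be the largest size of a minimal blocking set in a graph of elimination distance at most $d$ to $\mathcal C$. Our subject is the central result of Hols, Kratsch, and Pieterse.

**Theorem 1** ([8, Theorem 4]). *If $\mathcal C$ is robust and hereditary and $\beta_{\mathcal C}$ is bounded, then for all $d\ge1$,*
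$$
\beta_{\mathcal C}(d)=\begin{cases}2^{d-1}+1&\text{if }\beta_{\mathcal C}=1,\\ (\beta_{\mathcal C}-1)2^d+1&\text{if }\beta_{\mathcal C}\ge2.\end{cases}
$$

Bougeret and Sau [4] had earlier proved the upper bound $2^d$ for treedepth $d$ by branching on the root. Bougeret, Jansen, and Sau [3] later proved the same bound for bridge-depth $d$. Neither result gives the exact formula, and we know of no proof of it other than the one in [8].

The difficulty is to show that one more vertex $r$ raises a bound $b\ge2$ to at most $2b-1$, rather than $2b$. The proof in [8] tracks how minimal blocking sets change under vertex deletions, according to whether $r$ lies in all, some, or none of the optimal covers. This takes a proposition, six lemmas, and an induction with five cases, the last of which has three subcases.

We count independent sets instead. Each vertex $y$ of a minimal blocking set $Y$ has a *witness*, a maximum independent set that meets $Y$ in $y$ alone. By a Helly-type property, at most $b$ witnesses contain $r$ and at most $b$ avoid it. If $|Y|=2b$, the witnesses therefore split evenly, and each half is one set short of a contradiction. A single induced subgraph then supplies the missing set for one half or the other. This argument, Lemma 8, replaces the whole case analysis.

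Several ingredients are known. The Helly-type property (Lemma 4) is the easy direction of a theorem of Berge and Duchet [2] on hypergraphs with small minimal transversals; see [12] for recent work on that topic. Witnesses are standard (see, e.g., [1]). The induced subgraph just mentioned has a counterpart in the last subcase of [8]. The extremal graphs are those of [8], which we verify in one step.

### 1.2 Consequences for kernels and for non-hereditary classes

Theorem 1 is proved in full by the end of Section 3.2, without using any outside result. The remaining sections recover the other results of [8] on elimination distance. Non-hereditary classes are handled by the same Lemma 8.

**Theorem 2** ([8, Theorem 5 and Section 5.1]). *Let $\mathcal C$ be robust with $\beta_{\mathcal C}$ bounded, and let it be hereditary or $f$-robust. A (randomized) polynomial kernel for Vertex Cover parameterized by a $\mathcal C$-modulator yields, for each fixed $d$, one parameterized by a $(\mathcal C,d)$-modulator.*

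**Theorem 3.** *We have $\beta_{\mathcal C_{\mathrm{LP}}}(d)\le(d+2)2^{d-1}+1$. For each fixed $d$, Vertex Cover parameterized by a $(\mathcal C_{\mathrm{LP}},d)$-modulator has a randomized polynomial kernel.*

The kernel in Theorem 3 is [8, Theorem 6], while the bound improves on the value $(d+1)2^d+1$ given there.

## 2 Preliminaries

**Graphs.** Graphs are finite and simple, and every class is assumed to contain a nonempty graph. We write $\alpha(G)$ for the independence number, and $N(v)$ and $N[v]$ for the open and closed neighborhoods. For a set $I$, we abbreviate $I\setminus\{v\}$ to $I-v$. A class is *hereditary* if it is closed under taking induced subgraphs.

**Blocking sets.** A set $S$ *blocks* $G$ if it meets every maximum independent set of $G$. We allow $S$ to contain vertices outside $G$. Let $\beta(G)$ be the largest size of a minimal blocking set, with value $0$ for the empty graph.

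A blocking set $Y$ is minimal exactly if every $y\in Y$ has a *witness*, that is, a maximum independent set $I_y$ with $I_y\cap Y=\{y\}$. A set blocks $G$ exactly if it blocks some component of $G$. Hence $\beta(G)$ is the maximum of $\beta$ over the components.

**Elimination distance.** Put $\mathrm{ed}_{\mathcal C}(G)=0$ if $G\in\mathcal C$. For connected $G\notin\mathcal C$, put $\mathrm{ed}_{\mathcal C}(G)=1+\min_r\mathrm{ed}_{\mathcal C}(G-r)$, and call a minimizing vertex $r$ a *root*. For disconnected $G\notin\mathcal C$, take the maximum over the components. For robust $\mathcal C$, every vertex $r$ satisfies $\mathrm{ed}_{\mathcal C}(G)\le\mathrm{ed}_{\mathcal C}(G-r)+1$.

**Modulators.** A set $X$ is a *$\mathcal C$-modulator* if $G-X\in\mathcal C$, and a *$(\mathcal C,d)$-modulator* if $\mathrm{ed}_{\mathcal C}(G-X)\le d$. The class $\mathcal C+c$ consists of the graphs with a $\mathcal C$-modulator of size at most $c$. We call $\mathcal C$ *$f$-robust* if $\beta_{\mathcal C+c}\le f(c)$ for all $c\ge0$.

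## 3 Minimal blocking sets in graphs of bounded elimination distance

Our only tool is the following fact.

**Lemma 4.** *Let $\beta(F)\le b$ and let $S$ be a set of vertices. Suppose that there are $b+1$ maximum independent sets of $F$, not necessarily distinct, such that each vertex of $S$ lies in at most one of them. Then some maximum independent set of $F$ avoids $S$.*

*Proof.* Otherwise $S$ contains a minimal blocking set of $F$. That set has at most $b$ vertices, so it misses one of the $b+1$ sets, a contradiction. ∎

Define
$$
b_0=\beta_{\mathcal C},\qquad b_d=b_{d-1}+\max\{b_{d-1},2\}-1 .
$$
Thus $1$ is followed by $2$, and from then on $b_d-1$ doubles in each step. For $d\ge1$, the number $b_d$ is therefore the value claimed in Theorem 1.

### 3.1 Lower bound

**Theorem 5.** *If $\mathcal C$ is robust and $\beta_{\mathcal C}$ is bounded, then $\beta_{\mathcal C}(d)\ge b_d$.*

This follows by repeating one construction.

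**Lemma 6.** *If $H$ has a minimal blocking set of size $b$, then one can add a vertex to two disjoint copies of $H$ so that the resulting graph has a minimal blocking set of size $2b-1$.*

*Proof.* Let $a=\alpha(H)$. Call the copies $H_1,H_2$, their minimal blocking sets $Y_1,Y_2$, and the witnesses within the copies $I_y$. Fix $x\in Y_1$ and $z\in Y_2$, and add a vertex $r$ adjacent to $Y_1\cup\{z\}$. An independent set containing $r$ has at most $a-1$ vertices in $H_1$, so the new graph has independence number $2a$.

Let $Y=Y_1\cup(Y_2-z)$, and consider an independent set that avoids $Y$. It has at most $a-1$ vertices in $H_1$. It has at most $a$ vertices in $V(H_2)\cup\{r\}$, because it avoids all of $Y_2$ if it contains $r$. So $Y$ is blocking.

Finally, $Y$ is minimal: each $y\in Y_1$ has the witness $I_y\cup I_z$, and each $y\in Y_2-z$ has the witness $(I_x-x)\cup I_y\cup\{r\}$. ∎

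*Proof of Theorem 5.* Start with a graph $H\in\mathcal C$ that attains $\beta_{\mathcal C}$, and apply Lemma 6 repeatedly. Each application raises the elimination distance by at most one.

If $\beta_{\mathcal C}=1$, replace the first application by attaching a leaf $v$ to a vertex $y$ that blocks $H$. This leaves $\alpha$ unchanged. The set $\{y,v\}$ is then a minimal blocking set, with witnesses $I_y$ and $(I_y-y)\cup\{v\}$. ∎

### 3.2 Upper bound

**Theorem 7.** *Let $\mathcal C$ be robust and hereditary with $\beta_{\mathcal C}$ bounded. If $\mathrm{ed}_{\mathcal C}(G)\le d$, then every induced subgraph $G'$ of $G$ satisfies $\beta(G')\le b_d$.*

The next lemma is the inductive step.

**Lemma 8.** *Let $r$ be a vertex of $G$, let $a=\alpha(G)$, and let $p\ge1$ and $q\ge2$ be integers. Suppose that every induced subgraph $F$ of $G-r$ satisfies $\beta(F)\le p$ if $\alpha(F)=a$, and $\beta(F)\le q$ if $\alpha(F)=a-1$. Then $\beta(G)\le p+q-1$.*

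*Proof.* Suppose that $Y$ is a minimal blocking set with $|Y|\ge p+q$, and fix a witness $I_y$ for each $y\in Y$. No vertex of $Y$ lies in two witnesses. In particular, $r\notin Y$ as soon as two witnesses contain $r$.

*At most $q$ witnesses contain $r$.* Otherwise $r\notin Y$, and removing $r$ from $q+1$ of them gives maximum independent sets of $G-N[r]$, of size $a-1$. By Lemma 4, some maximum independent set of $G-N[r]$ avoids $Y$. Adding $r$ to it contradicts that $Y$ blocks $G$.

We can thus choose a set $A$ of exactly $p$ vertices of $Y$ whose witnesses avoid $r$. Let $F=G-r-A$ and fix $z\in A$.

*We have $\alpha(F)=a-1$.* The set $I_z-z$ shows that $\alpha(F)\ge a-1$. Suppose that $F$ has an independent set $I$ of size $a$. Then $I$ and the sets $I_y$ with $y\in A$ are $p+1$ maximum independent sets of $G-r$. Since $I$ avoids $A$, no vertex of $Y$ lies in two of them. Lemma 4 gives an independent set of size $a$ that avoids $Y$, a contradiction.

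*Conclusion.* The witnesses of the vertices in $Y\setminus A$ avoid $A$ and are too large to lie in $F$, so they all contain $r$. There are at least $q\ge2$ of them, and hence $r\notin Y$. Remove $r$ from $q$ of them. Together with $I_z-z$, this gives $q+1$ maximum independent sets of $F$.

The first $q$ of these sets avoid $N(r)$ and meet $Y$ in distinct vertices, and the last one avoids $Y$. So no vertex of $Y\cup N(r)$ lies in two of them. By Lemma 4, $F$ has an independent set of size $a-1$ that avoids $Y\cup N(r)$. Adding $r$ to it contradicts that $Y$ blocks $G$. ∎

*Proof of Theorem 7.* We use induction on $d$ and may assume that $G$ is connected. If $G\in\mathcal C$, then $G'\in\mathcal C$ and $\beta(G')\le b_0\le b_d$.

Otherwise, let $r$ be a root of $G$. By induction, $\beta$ is at most $b_{d-1}$ on all induced subgraphs of $G-r$. This suffices if $r\notin V(G')$. If $r\in V(G')$, apply Lemma 8 to $G'$ with $p=b_{d-1}$ and $q=\max\{b_{d-1},2\}$. ∎

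Theorems 5 and 7 give $\beta_{\mathcal C}(d)=b_d$, which proves Theorem 1.

### 3.3 Non-hereditary classes

Lemma 8 only involves subgraphs whose independence number has dropped by at most one. Heredity can therefore be replaced by a record of the total drop. Let
$$
\beta^{(t)}(G)=\max\{\beta(F): F\text{ an induced subgraph of }G,\ \alpha(F)\ge\alpha(G)-t\}.
$$

**Theorem 9.** *Let $\mathcal C$ be any class, and suppose that $\beta^{(t)}(H)\le g(t)$ for all $H\in\mathcal C$ and $t\ge0$. Here $g$ is integer-valued, with $g(0)\ge1$ and $g(t)\ge2$ for $t\ge1$. If $\mathrm{ed}_{\mathcal C}(G)\le d$, then*
$$
\beta^{(t)}(G)\le g_d(t):=1+\sum_{i=0}^d\binom di\bigl(g(t+i)-1\bigr).
$$

*Proof.* We use induction on $d$. The claim holds for $G\in\mathcal C$, since $g_d\ge g$. A drop of at most $t$ in $G$ is a drop of at most $t$ in every component, so we may assume that $G$ is connected and has a root $r$.

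Put $p=g_{d-1}(t)$ and $q=g_{d-1}(t+1)$. By induction, $\beta^{(t)}(G-r)\le p$ and $\beta^{(t+1)}(G-r)\le q$. Let $G'$ be an induced subgraph with $\alpha(G')\ge\alpha(G)-t\ge\alpha(G-r)-t$.

If $r\notin V(G')$, then $\beta(G')\le p$. Otherwise Lemma 8 gives $\beta(G')\le p+q-1$. By Pascal's rule, $p+q-1=g_d(t)$. ∎

The next two lemmas provide such functions $g$.

**Lemma 10.** *If $H\in\mathcal C$, then $\beta^{(t)}(H)\le\beta_{\mathcal C+t}$.*

*Proof.* Let $\alpha(H-S)=\alpha(H)-j$ with $j\le t$, and let $Y$ be a minimal blocking set of $H-S$. Form $H'\in\mathcal C+t$ by adding $j$ pairwise nonadjacent vertices, each with neighborhood $S$. Then $\alpha(H')=\alpha(H)$, and $Y\cup S$ blocks $H'$.

The witness of any $y\in Y$, together with the new vertices, is a maximum independent set of $H'$ that meets $Y\cup S$ only in $y$. So every blocking subset of $Y\cup S$ contains $Y$, and $\beta(H')\ge|Y|$. ∎

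Now let $\mathcal C$ be $f$-robust. The leaf construction of Section 3.1 shows that $\beta_{\mathcal C+1}\ge2$. We may therefore apply Theorem 9 to the class $\mathcal C+c$ with $g(t)=f(c+t)$. This gives the non-hereditary bound of [8]:
$$
\beta_{\mathcal C+c}(d)\le\sum_{i=0}^d\binom di f(c+i)-2^d+1. \tag{1}
$$

For $\mathcal C_{\mathrm{LP}}$, the bound in [8] uses $f(t)=2t+2$, which comes from [7]. We do better with Hajnal's lemma [6]: for any nonempty family of maximum independent sets of a graph $F$, the sizes of their union and of their intersection sum to at least $2\alpha(F)$. The count is in the spirit of the classical degree bounds for $\alpha$-critical graphs [11, Chapter 12].

**Lemma 11.** *If $H\in\mathcal C_{\mathrm{LP}}$, then $\beta^{(t)}(H)\le t+2$.*

*Proof.* Let $I$ be a maximum independent set of $H$. Then $V(H)\setminus I$ can be matched into $I$. Otherwise Hall's theorem gives a set $T\subseteq V(H)\setminus I$ with $|N(T)\cap I|<|T|$. Changing the minimum cover $V(H)\setminus I$ to have value $\frac12$ on $T\cup(N(T)\cap I)$ would then give a cheaper fractional cover.

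Let $F$ be an induced subgraph with $a=\alpha(F)\ge\alpha(H)-t$, and let $Y$ be a minimal blocking set of $F$. Let $W$ be the union of the witnesses $I_y$, and let $Z$ be the intersection of the sets $I_y-y$. The sets $I_y-y$ are maximum independent sets of $F-Y$, so Hajnal's lemma gives
$$
|W|+|Z|\ge|Y|+2(a-1).
$$

Since $Z$ lies in every witness, there is no edge between $Z$ and $W$. Hence $W\setminus I$ is matched into $I\setminus Z$, and $(W\cap I)\cup Z$ is independent in $F$. These two facts give
$$
|W\setminus I|+|Z\cap I|\le\alpha(H),\qquad |W\cap I|+|Z\setminus I|\le a .
$$
Adding them yields $|W|+|Z|\le\alpha(H)+a$. Therefore $|Y|\le\alpha(H)-a+2\le t+2$. ∎

Theorem 9 with $g(t)=t+2$ now proves the bound in Theorem 3:
$$
\beta_{\mathcal C_{\mathrm{LP}}}(d)\le1+\sum_{i=0}^d\binom di(i+1)=(d+2)2^{d-1}+1. \tag{2}
$$

## 4 Kernelization results

The algorithm follows the scheme of [4] and [8]: reduce the number of components, and then move their roots into the modulator. We use the elementary component rule going back to [9], which costs a somewhat larger exponent than the rule of [8].

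Like the algorithm in [8], ours needs an elimination forest of $G-X$, that is, the roots at all levels. We regard it as part of the input. If $\mathcal C$ can be recognized in polynomial time, as forests, bipartite graphs, and $\mathcal C_{\mathrm{LP}}$ can, then it is found in time $n^{O(d)}$ by trying all roots. Randomized algorithms have bounded error.

### 4.1 General results

Let $\mathcal C$ be robust, and assume that Vertex Cover parameterized by a $\mathcal C$-modulator has a (randomized) polynomial kernel.

**Lemma 12.** *Fix $d$. For a graph $H$ with $\mathrm{ed}_{\mathcal C}(H)\le d$, one can compute $\alpha(H)$ and test whether a given set $S$ blocks $H$ in (randomized) polynomial time.*

*Proof.* For constant $t$ we compute
$$
\lambda_t(H,S)=\max\{\alpha(H-S),\ \alpha(H)-t\}.
$$
This suffices, since $\alpha(H)=\lambda_0(H,\emptyset)$, and $S$ blocks $H$ exactly if $\lambda_1(H,S)<\alpha(H)$.

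If $H\in\mathcal C$, add $t$ pairwise nonadjacent vertices, each with neighborhood $S\cap V(H)$. The new graph has independence number $t+\lambda_t(H,S)$ and a $\mathcal C$-modulator of size $t$. The assumed kernel shrinks each Vertex Cover query on this graph to constant size, so we can compute that number. In the randomized case, repetition makes the error exponentially small.

If $H$ has several components $H_i$, then $\alpha(H)=\sum_i\alpha(H_i)$ and
$$
\lambda_t(H,S)=\max\Bigl\{\alpha(H)-t,\ \sum_i\lambda_t(H_i,S)\Bigr\}.
$$

If $H$ is connected with root $r$, then $\alpha(H)=1+\lambda_1(H-r,N(r))$ and
$$
\lambda_t(H,S)=\max\bigl\{\alpha(H)-t,\ \lambda_t(H-r,S),\ 1+\lambda_{t+1}(H-r,S\cup N(r))\bigr\},
$$
where the last term is omitted if $r\in S$.

Each of the $d$ levels makes a constant number of calls per component and raises $t$ by at most one. The total time is therefore polynomial. ∎

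*Proof of Theorem 2.* By Theorem 1 or by (1), $b=\beta_{\mathcal C}(d)$ is finite. Let $(G,k,X)$ be an instance. For each nonempty $Z\subseteq X$ with $|Z|\le b$, use Lemma 12 to mark $|X|$ components of $G-X$ that are blocked by $N(Z)$, or all of them if there are fewer. Delete the unmarked components, and decrease $k$ by the sum of their vertex cover numbers. Call the remaining graph $G'$.

To see that this is safe, take a maximum independent set $I$ of $G'$ with $I\cap X$ as small as possible. Suppose that $N(I\cap X)$ blocks a deleted component. Then so does $N(Z)$ for some nonempty $Z\subseteq I\cap X$ with $|Z|\le b$. Hence $N(Z)$ blocks $|X|$ marked components, and $I$ is suboptimal in each of them. It follows that $|I|\le\alpha(G'-X)$, which contradicts the choice of $I$. So $I$ extends by a maximum independent set of every deleted component, and the two instances are equivalent.

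At most $|X|^{b+1}$ components remain. Moving the roots of those outside $\mathcal C$ into $X$ gives a $(\mathcal C,d-1)$-modulator of polynomial size. After $d$ such rounds we have a $\mathcal C$-modulator of polynomial size, and we apply the assumed kernel. ∎

### 4.2 The class $\mathcal C_{\mathrm{LP}}$

Write $\mathrm{LP}(G)$ for the fractional vertex cover number. Kratsch and Wahlström [10] proved that Vertex Cover parameterized by $k-\mathrm{LP}(G)$ has a randomized polynomial kernel.

*Proof of Theorem 3.* The bound is (2). The class $\mathcal C_{\mathrm{LP}}$ is robust, and the proof of Theorem 2 used heredity or $f$-robustness only to bound $\beta_{\mathcal C}(d)$. It thus suffices to give a kernel for $\mathcal C_{\mathrm{LP}}$-modulators.

If $G-X\in\mathcal C_{\mathrm{LP}}$, then $G$ has a vertex cover of size $\mathrm{LP}(G-X)+|X|\le\mathrm{LP}(G)+|X|$. So the instance is trivial unless $0\le k-\mathrm{LP}(G)<|X|$. In that case we apply the kernel of [10] and take all vertices of its output as the modulator. ∎

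## 5 Conclusion

The exact formula for hereditary classes follows from one construction and one count of the witnesses through a vertex. The same count handles non-hereditary classes once the drop in the independence number is recorded. We have not revisited Theorems 1–3 of [8], which do not concern elimination distance.

For $\mathcal C_{\mathrm{LP}}$, Theorems 3 and 5 give
$$
2^d+1\le\beta_{\mathcal C_{\mathrm{LP}}}(d)\le(d+2)2^{d-1}+1,
$$
and we leave the exact value open.
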